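# Global well-posedness in $L^2$ for boundary-driven nonlinear Schrödinger equations on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the higher-order nonlinear Schrödinger equation on the half-line is globally well-posed in $L^2$ for every mass-subcritical power $0<p<6$. This holds for both signs of the dispersion and of the nonlinearity, and for arbitrarily large boundary data of the natural regularity. We also prove that the classical cubic equation on the half-line, focusing or defocusing, is globally well-posed in $L^2$ with Dirichlet data in $H^{1/4}$. For both equations, global $L^2$ results with large nonzero boundary data were previously confined to $p\le1$. We further obtain bounds uniform in time, a large-data decay theorem, and persistence of regularity.

## 1. Introduction

We study
$$
iu_t+i\beta u_{xxx}+\alpha u_{xx}+i\delta u_x=\kappa|u|^pu\quad(x,t>0),\qquad u(x,0)=u_0,\quad u(0,t)=g, \tag{1.1}
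$$
with real $\alpha,\beta,\delta,\kappa$. If $\beta<0$, we also prescribe $u_x(0,t)=g_1$. Otherwise there is no Neumann condition, and $g_1$ is to be read as $0$ in all formulas. Let $k\in\{2,3\}$ be the order of the equation.

On the line, conservation of mass makes $L^2$ solutions global for all $p<2k$. For $k=2$ this is Tsutsumi's theorem [20]. On the half-line the boundary injects mass, at a rate involving the unknown trace $\partial_x^{k-1}u(0,t)$. The global theory has therefore lagged far behind the local theory.

### Previous results

**Third order.** Alkın, Mantzavinos and Özsarı proved local well-posedness down to $u_0\in L^2$, $g\in H^{1/3}$, $g_1\in L^2$, for $\beta>0$ in [1] and for $\beta<0$ in [2]. For $\beta>0$, Faminskii [10] constructed global weak solutions, allowing also certain derivative nonlinearities. When $g\ne0$ his theorem requires $p=1$ and $g\in H^r$ with $r>1/3$, and uniqueness requires weighted data.

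**Second order.** Holmer [13] and Bona, Sun and Zhang [5] developed the local theory down to $u_0\in L^2$, $g\in H^{1/4}$. Global solutions of the cubic equation were obtained in $H^2$ by Carroll and Bu [7], and in $H^s$, $1\le s<5/2$, in [5]; see also [9]. Below the energy space, Fan, Li and Liu [11] recently proved global well-posedness for $0\le s<1$ when $p\le1$.

The restriction $p\le 1$ has the same origin in both cases. Subtracting a function $w$ with the right boundary values leaves the term $\iint|w||u|^{p+1}$ in the mass balance. This term is superquadratic in $u$ when $p>1$.

### New results

Write $\|\cdot\|$ for the norm of $L^2(\mathbb R_+)$. Let $\mathcal D^s=\mathcal D^s_T$ be the space of data
$$
\mathbf d=(u_0,g,g_1)\in H^s(\mathbb R_+)\times H^{\frac{2s+k-1}{2k}}(0,T)\times H^{s/3}(0,T)
$$
such that $u_0(0)=g(0)$ if $s>\frac12$, and $u_0'(0)=g_1(0)$ if $s>\frac32$ and $\beta<0$. These are the exponents of the local theory.

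A *solution* is a function $u\in C([0,T];L^2)$ with $|u|^pu\in L^1_tL^2_x$ that satisfies (1.1) in the weak sense (2.1). *Global well-posedness in $H^s$* means that, for every $T$, each $\mathbf d\in\mathcal D^s_T$ has a unique solution on $[0,T]$, and $\mathbf d\mapsto u$ is continuous into $C([0,T];H^s)$. For $s=0$ we also require this map to be Lipschitz on bounded sets.

**Theorem 1.** *Let $\beta\ne0$ and $0<p<6$.*

*(a) Problem (1.1) is globally well-posed in $H^s$ for $0\le s<3$, where $s\ne\frac12$, and $s\neq\frac32$ if $\beta<0$.*

*(b) The solution satisfies*
$$
\sup_{t\le T}\|u(t)\|\le C_T\big(\|u_0\|+\|g_1\|_{L^2(0,T)}+\|g\|_{H^{1/3}(0,T)}+\|g\|_{H^{1/3}(0,T)}^3\big). \tag{1.2}
$$
*The constant is independent of $T$ if $\alpha^2+3\beta\delta\le0$.*

*(c) If $\beta>0$, $\alpha^2+3\beta\delta\le0$, $u_0\in L^2$ and $g\in H^{1/3}(0,\infty)$, then $\|u(t)\|\to0$ as $t\to\infty$.*

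The condition on the coefficients in (c) says that no linear wave has positive group velocity.

**Theorem 2.** *For $\sigma=\pm1$, the Dirichlet problem for $iu_t+u_{xx}=2\sigma|u|^2u$ on the half-line is globally well-posed in $H^s$ for $0\le s<2$, $s\ne\frac12$. With an absolute constant $C$,*
$$
\sup_{t\le T}\|u(t)\|\le C\exp\big(C\|g\|_{L^2(0,T)}^2\big)\big(\|u_0\|+\|g\|_{\dot H^{1/4}(0,T)}\big). \tag{1.3}
$$

We do not treat the critical power $p=6$, derivative nonlinearities, or non-cubic second-order equations.

### Methods

For Theorem 1 we use Kato's smoothing identity [14] at every scale, and divide the region near the boundary into dyadic space-time boxes. On a box where $u$ is large, the equation itself bounds the dangerous term linearly in $u$. On the other boxes we prove an $\varepsilon$-regularity estimate, in the spirit of [6]. Together these lower the power $p+1$ to at most $5/3$.

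For Theorem 2 we use the Weyl function of the Zakharov–Shabat system [21]. Its Riccati evolution is classical; see [18]. We show that an associated conservation law controls the unknown Neumann trace in $H^{-1/4}$. Summing conservation laws over a spectral parameter, and extracting smoothing from their fluxes, are ideas from the whole-line theory [12, 17].

## 2. Linear and local theory

### 2.1. Conventions

For $|r|<\frac12$ we norm $H^r(0,T)$ and $\dot H^r(0,T)$ by extension by zero. We use the following standard facts.

- For such $r$, indicators of intervals are uniformly bounded multipliers on $H^r(\mathbb R)$ and $\dot H^r(\mathbb R)$, and $C_c^\infty(0,T)$ is dense in $H^r(0,T)$.
- $H^{1/3}\subset L^6$ and $H^{1/4}\subset L^4$.
- The Laplace transform is bounded on $L^2(\mathbb R_+)$.

If $\beta\ne0$, factoring out $e^{i(\alpha x/(3\beta)+\omega t)}$ with a suitable real $\omega$ replaces $(\alpha,\delta)$ by $(0,\delta+\alpha^2/(3\beta))$. We then rescale $x$ so that $\beta=\pm1$. The data spaces are preserved, and the condition $\alpha^2+3\beta\delta\le0$ becomes $\beta\delta\le0$.

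Both problems now read $Lu=N(u)$, where
$$
L=\partial_t-A,\qquad N(u)=-i\kappa|u|^pu,\qquad A=-\beta\partial_x^3-\delta\partial_x\ \text{ or }\ A=i\partial_x^2 .
$$
Give $A$ the domain of $H^k$ functions satisfying the homogeneous boundary conditions. For $k=3$, its adjoint is the corresponding operator with coefficients $(-\beta,-\delta)$. In all cases $A$ and $A^*$ are dissipative, so $A$ generates a contraction semigroup.

For $F\in L^1_tL^2_x$, a solution of $Lu=F$ with data $\mathbf d$ is a function $u\in C_tL^2_x$ such that
$$
\langle u(t),\zeta\rangle=\langle u_0,\zeta\rangle+\int_0^t\big(\langle u,A^*\zeta\rangle+\langle F,\zeta\rangle+\Gamma\big)\,dt'\qquad(\zeta\in D(A^*)). \tag{2.1}
$$
Here $\Gamma=\beta(g\bar\zeta''(0)-g_1\bar\zeta'(0))$ if $k=3$, and $\Gamma=ig\bar\zeta'(0)$ if $k=2$. Such solutions are unique, and are given by Duhamel's formula when the boundary data vanish [3]. Solutions in $C_tH^k\cap C^1_tL^2$ are called *classical*.

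### 2.2. Tools for the third-order equation

**Energy estimates.** Let $\psi(x)$ be real, smooth and bounded with bounded derivatives, and let $u,w$ be classical. If $\psi$ vanishes near $0$, or if $u,w$ vanish at $x=0$, integration by parts gives
$$
\frac d{dt}\int\psi u\bar w=\int\psi\,(Lu\,\bar w+u\overline{Lw})-3\beta\int\psi'u_x\bar w_x+\int(\beta\psi'''+\delta\psi')u\bar w-\beta\,\psi u_x\bar w_x\big|_{x=0}. \tag{2.2}
$$

Put $\phi_\rho=x/(\rho+x)$ and
$$
K(v)^2=\sup_{0<\rho\le1}\int_0^T\!\!\int\phi_\rho'|v_x|^2,\qquad \|v\|_Y=\sup_{t\le T}\|v(t)\|+K(v).
$$
If $v$ vanishes at $x=0$, integration by parts and Cauchy–Schwarz give Hardy's inequality
$$\int(\rho+x)^{-4}|v|^2\le\tfrac49\int(\rho+x)^{-2}|v_x|^2 .$$
Equivalently, $\int\phi_\rho'''|v|^2\le\frac83\int\phi_\rho'|v_x|^2$. Hence, for $\psi=c+\beta\phi_\rho$ with $c\ge0$ and any $\rho>0$,
$$
\frac d{dt}\int\psi|v|^2+\frac13\int\phi_\rho'|v_x|^2\le c|g_1^v|^2+\beta\delta\int\phi_\rho'|v|^2+2\operatorname{Re}\int\psi\,Lv\,\bar v. \tag{2.3}
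$$
Here $g_1^v$ is the Neumann datum of $v$, read as $0$ if $\beta=1$.

Take $\psi_\rho=2+\beta\phi_\rho\in[1,3]$ with $\rho\le1$. If $\beta\delta>0$, use $\phi_\rho'\le\varepsilon\rho(\rho+x)^{-4}+1/(4\varepsilon)$, Hardy's inequality and Gronwall's lemma. In all cases we obtain
$$
\|v\|_Y^2\le C_T\Big(\|v(\cdot,0)\|^2+\|g_1^v\|_{L^2}^2+\sup_{\rho\le1,\ t\le T}\Big|\operatorname{Re}\int_0^t\!\!\int\psi_\rho\,Lv\,\bar v\Big|\Big), \tag{2.4}
$$
with $C_T$ independent of $T$ if $\beta\delta\le0$.

**Boxes.** Fix a smooth nondecreasing $\chi_0$ that equals $0$ near $(-\infty,\frac12]$ and $1$ near $[1,\infty)$. For $j\ge1$ and $\ell=2^{-j}$, put
$$\chi_j(x)=\chi_0(x/\ell)-\chi_0(x/(2\ell)).$$
Then $\chi_j\in C_c^\infty(\ell/2,2\ell)$, and $\sum_{j\ge1}\chi_j=1-\chi_0$ on $\mathbb R_+$.

For $T\ge1$, partition $[0,T]$ into intervals $I$ with $\ell^3\le|I|\le2\ell^3$, and set
$$
d_I(f)^2=\int_I\int_0^{4\ell}\big(\ell^{-3}|f|^2+\ell^{-1}|f_x|^2\big)\,dx\,dt .
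$$
By the fundamental theorem of calculus,
$$d_I(f)^2\lesssim\ell^{-2}\int_I|f(0,t)|^2\,dt+\int_I\int\phi_\ell'|f_x|^2 .$$
Hölder's inequality therefore gives, uniformly in $T$,
$$
\Big(\sum_Id_I(f)^r\Big)^{1/r}\lesssim K(f)+\ell^{\frac12-\frac3r}\|f(0,\cdot)\|_{L^r}\qquad(2\le r\le6). \tag{2.5}
$$

The rescaling $f\mapsto\ell^{1/2}f(\ell x,\ell^3t)$ takes a box to unit size. It preserves $d_I$ and the norms of $L^\infty_tL^2_x$ and $L^6_tL^\infty_x$, as well as the $L^1_tL^2_x$ norm of the forcing. It replaces $(\delta,\kappa)$ by $(\ell^2\delta,\ell^{3-p/2}\kappa)$.

**Lifting.** We use a boundary potential, as in [10]. For $g\in H^{1/3}(\mathbb R)$ with norm $G$, define
$$
W(x,t)=\frac1{2\pi}\int e^{i\tau t+\mu(\tau)x}\hat g(\tau)\,d\tau,\qquad w=(1-\chi_0)W, \tag{2.6}
$$
where $\beta\mu^3=-i\tau$ and $\operatorname{Re}\mu=-\frac{\sqrt3}2|\tau|^{1/3}$. Then $W$ is smooth for $x>0$, $W(0,\cdot)=g$, and $LW=\delta W_x$.

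By Plancherel, the $L^2_t$ norms of $W$ and $W_x$ for $x\ge0$, and of $W_{xx}$ for $x\ge\frac12$, are $O(G)$. Substituting $\tau=\pm\xi^3$ and using the Laplace transform bound gives $\sup_t\|W(t)\|\lesssim G$. Since $\int\phi_\rho'=1$, we get, uniformly in $T$,
$$
\|W\|_Y+\|w\|_Y+\|w_x(0,\cdot)\|_{L^2}+\|w\|_{L^2_{t,x}}+\|Lw\|_{L^2_{t,x}}\lesssim G. \tag{2.7}
$$

**Lemma 3.** *Let $J$ be an interval with $|J|\le2$. Let $f\in C(J;L^2(\mathbb R))$ solve $Lf=F+\partial_xH$ on the line, with $H$ supported in $|x|\le4$. Then*
$$
\|f\|_{L^6_JL^\infty_x}\lesssim\inf_{t\in J}\|f(t)\|_{L^2}+\|F\|_{L^1_JL^2_x}+\|H\|_{L^2_JL^2_x},
$$
*uniformly for bounded $\delta$.*

*Proof.* A moving frame removes $\delta$ and keeps $H$ supported in a bounded interval. The Airy group $U(t)$ satisfies
$$\|U(t)f_0\|_{L^6_tL^\infty_x}+\|\partial_xU(t)f_0\|_{L^\infty_xL^2_t}\lesssim\|f_0\|_{L^2}$$
by [16]. The first bound handles the free term and $F$. The dual of the second gives $\|\int U(-t)\partial_xH\,dt\|_{L^2}\lesssim\|H\|_{L^2}$. Since $2<6$, the Christ–Kiselev lemma [8] gives the bound for the retarded integral. ∎

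We apply this lemma through the identity
$$
L(\eta u)=\eta Lu+(\beta\eta'''+\delta\eta')u+3\beta(\eta'u_x)_x,\qquad\eta=\eta(x). \tag{2.8}
$$

### 2.3. The linear estimate

Fix $q\in(\max(p,2),6)$ if $k=3$, and $q=4$ if $k=2$. Let $X_T=C([0,T];L^2)\cap L^q(0,T;L^\infty)$.

**Proposition 4.** *For $T\le1$, $\mathbf d\in\mathcal D^0$ and $F\in L^1_tL^2_x$, the linear problem has a solution, and*
$$\|u\|_{X_T}\lesssim D_0:=\|\mathbf d\|_{\mathcal D^0}+\|F\|_{L^1_tL^2_x}.$$
*If $k=3$, then also $\|u\|_Y\lesssim D_0$.*

*Proof.* By extension by zero and density, we may take $T=1$ and $u_0,g,g_1,F\in C_c^\infty$. Semigroup theory then gives a classical solution.

Let $k=3$. Applying (2.4) to $u-w$ and using (2.7) gives $\|u\|_Y\lesssim D_0$. Lemma 3 and (2.8) give $\|\chi_0u\|_{L^6_tL^\infty_x}\lesssim D_0$. After rescaling they also give, for $j\ge1$,
$$\|\chi_ju\|_{L^6_IL^\infty_x}\lesssim d_I(u)+\|F\|_{L^1_IL^2_x}.$$
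Summing by (2.5) with $r=6$, we get $\|\chi_j(u-g)\|_{L^6_tL^\infty_x}\lesssim D_0$. The fundamental theorem of calculus gives $\|\chi_j(u-g)\|_{L^2_tL^\infty_x}\lesssim2^{-j}K(u)$. By interpolation, the $L^q_tL^\infty_x$ norms decay geometrically in $j$. Now sum the decomposition
$$u=\chi_0u+(1-\chi_0)g+\sum_{j\ge1}\chi_j(u-g).$$

The case $k=2$ is known [5, 13], and we recall the argument. Define $W$ by (2.6), with $\mu=i|\tau|^{1/2}$ for $\tau<0$ and $\mu=-\tau^{1/2}$ for $\tau>0$. The part with $\tau<0$ is a free wave on the line whose $L^2$ norm is $O(\|g\|_{H^{1/4}})$. The other part is bounded in $C_tL^2_x$ by the Laplace transform bound. It is bounded in $L^4_tL^\infty_x$ by the maximal theorem, since $e^{-x|\tau|^{1/2}}$ is the Fourier transform of a symmetric decreasing probability density. Finally, apply the whole-line Strichartz estimates to the odd extension of $u-W$. ∎

By this approximation, (2.3), (2.4), and (2.2) with $\psi\in C_c^\infty(0,\infty)$ remain valid for non-classical solutions, in integrated form, on any finite time interval.

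### 2.4. Local theory

We have
$$
\|N(u)-N(\tilde u)\|_{L^1_tL^2_x}\lesssim T^{1-p/q}\big(\|u\|_{X_T}+\|\tilde u\|_{X_T}\big)^p\|u-\tilde u\|_{X_T}. \tag{2.9}
$$
By Proposition 4, every solution of (1.1) lies in $X_T$. The contraction principle gives uniqueness, and existence for a time depending only on $\|\mathbf d\|_{\mathcal D^0}$. So a solution continues as long as $\|u(t)\|$ stays bounded.

Suppose two solutions on $[0,T]$ both satisfy
$$\sup_t\|u(t)\|+\|\mathbf d\|_{\mathcal D^0}\le R. \tag{2.10}$$
Iterating the local estimate gives
$$
\|u-\tilde u\|_{X_T}\le C(R,T)\|\mathbf d-\tilde{\mathbf d}\|_{\mathcal D^0}. \tag{2.11}
$$

Call a solution *regular* if it is bounded in $H^k$ and Lipschitz in time with values in $L^2$.

**Lemma 5.** *If (2.10) holds and $\mathbf d\in\mathcal D^k$, then $u$ is regular and $\sup_t\|u(t)\|_{H^k}\le C(R,T)\|\mathbf d\|_{\mathcal D^k}$.*

*Proof.* We use Kato's device of differencing in time [15]. Since $p<2k$, the Gagliardo–Nirenberg inequality gives, for $\|f\|\le R$,
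$$
\|N(f)\|\lesssim R^p\|f\|^{1-\frac p{2k}}\|f\|_{H^k}^{\frac p{2k}}\le\varepsilon\|f\|_{H^k}+C_{\varepsilon,R}\|f\|. \tag{2.12}
$$

Extend $g'$ by zero. The function $t\mapsto\int_{t-\tau}^tg'$ has $H^{(k-1)/(2k)}$ norm $O(\tau\|\mathbf d\|_{\mathcal D^k})$. It equals $g(t)-g(0)$ on $(0,\tau)$, and $g(t)-g(t-\tau)$ on $(\tau,T)$. The same applies to $g_1$ in $L^2$.

By compatibility, $u-u_0$ has zero initial datum and boundary data $g-g(0)$, $g_1-g_1(0)$. Its forcing is $Au_0+N(u_0)+(N(u)-N(u_0))$, where $A$ denotes the differential expression. For small $\tau$, Proposition 4 and (2.9) therefore give
$$\|u-u_0\|_{X_\tau}\le C_R\,\tau\|\mathbf d\|_{\mathcal D^k}.$$
Applying (2.11) to $u(\cdot+\tau)$ and $u$ yields $\|u_t\|_{L^\infty_tL^2_x}\le C(R,T)\|\mathbf d\|_{\mathcal D^k}$. The equation and (2.12) then give the $H^k$ bound. ∎

## 3. The third-order equation in $L^2$

Let $k=3$ and $\gamma=\frac3p-\frac12>0$. Let $u$ be a solution on $[0,T]$, with $T\ge1$. Extend $g$ to an element of $H^{1/3}(\mathbb R)$ of norm $G$, and define $W,w$ by (2.6).

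**Lemma 6 (one box).** *Let $\ell=2^{-j}$, and let $I$ be one of the corresponding time intervals. Let $\psi\in C_c^\infty(\ell/2,2\ell)$ be real, with $|\psi^{(n)}|\lesssim\ell^{-n}$ for $0\le n\le3$. For every interval $J\subset I$,*
$$
\Big|\int_J\int\psi N(u)\overline W\Big|\lesssim d_I(W)\,d_I(u)\,\min\big\{1,(\ell^\gamma d_I(u))^p\big\}.
$$

*Proof.* Rescale to unit size, so that $1\le|I|\le2$ and the nonlinearity is $\ell^{\gamma p}N(u)$. Put $d=d_I(u)$, which we may assume positive.

For $2\le r<R\le3$, choose $\eta\in C_c^\infty(1/R,R)$ equal to $1$ on $[1/r,r]$, with $|\eta^{(n)}|\lesssim(R-r)^{-n}$. Apply (2.2) to the pair $(u,u)$ with weight $\eta^2$. The nonlinear term vanishes, because $\operatorname{Re}(N(u)\bar u)=0$. Bounding the supremum by the mean plus the total variation gives
$$
\sup_I\|\eta u\|^2\lesssim(R-r)^{-3}d^2. \tag{3.1}
$$
The same holds for $W$, with $d_I(W)$ in place of $d$.

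Now integrate (2.2) for the pair $(u,W)$ over $J$, and solve for $\iint\psi\,Lu\,\overline W$. By (3.1) and Cauchy–Schwarz, every other term is $O(d\,d_I(W))$. This proves the lemma when $\ell^\gamma d\ge1$.

Suppose $\ell^\gamma d\le1$. Set
$$
f(r)=d^{-6}\int_I\|u\|_{L^\infty(1/r,r)}^6dt,\qquad m(r)=\ell^{\gamma p}\int_I\|u\|_{L^\infty(1/r,r)}^pdt .
$$
Since $N(u)\in L^1_tL^2_x$, Lemma 3 shows that $f(3)<\infty$. By Hölder's inequality,
$$
m(r)\le2(\ell^\gamma d)^pf(r)^{p/6}. \tag{3.2}
$$

Split $I$ into at most $1+m(R)$ intervals, each contributing at most $1$ to $m(R)$. On each of them, the $L^1_tL^2_x$ norm of $\eta\,\ell^{\gamma p}N(u)$ is $O(\sup_I\|\eta u\|)$. So Lemma 3, (2.8) and (3.1) bound the $L^6_tL^\infty_x$ norm of $\eta u$ there by $C(R-r)^{-3}d$. Summing sixth powers and using $p<6$, we obtain, for any $\varepsilon>0$,
$$
f(r)\le C(R-r)^{-18}\big(1+f(R)^{p/6}\big)\le\varepsilon f(R)+C_\varepsilon(R-r)^{-a},\qquad a=\frac{108}{6-p}.
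$$
Take $\varepsilon=2^{-a-1}$ and iterate along $r_n=3-2^{-n}$. Since $f(3)<\infty$, this gives $f(2)\lesssim1$. By (3.2), $m(2)\lesssim(\ell^\gamma d)^p$.

Finally, the integral in the lemma is at most
$$C\,m(2)\,\sup_I\|u\|_{L^2(1/2,2)}\,\sup_I\|W\|_{L^2(1/2,2)}.$$
Applying (3.1) completes the proof. ∎

Put $v=u-w$ and $M=\|v\|_Y$, which is finite by Proposition 4. The function
$$
\operatorname{Re}(Lv\,\bar v)=-\operatorname{Re}(N(u)\bar w)-\operatorname{Re}(Lw\,\bar v)
$$
is supported in $x\le1$.

**Lemma 7.** *If $\psi$ is real and $|\psi^{(n)}(x)|\lesssim x^{-n}$ on $(0,1]$ for $0\le n\le3$, then, uniformly in $T$ and $t\le T$,*
$$
\Big|\operatorname{Re}\int_0^t\!\!\int\psi\,Lv\,\bar v\Big|\lesssim GM+GM^{5/3}+G^2+G^6 .
$$

*Proof.* Since $v$ vanishes at $x=0$, we have $\int_0^T\int_0^1|v|^2\lesssim K(v)^2$. By (2.7), the term containing $Lw$ is $O(GM)$.

For the other term, write $w=\sum_{j\ge1}\chi_jW$. Fix $\ell=2^{-j}$ and put $a_I=d_I(v)$, $b_I=d_I(W)$. Then $d_I(u)\lesssim a_I+b_I$. By (2.5) and (2.7),
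$$
\Big(\sum_Ia_I^2\Big)^{1/2}\lesssim M,\qquad\Big(\sum_Ib_I^r\Big)^{1/r}\lesssim\ell^{\frac12-\frac3r}G\quad(2\le r\le6).
$$

Let $\theta=\min(p,\frac23)$ and $\nu=\min(p,4)$. Apply Lemma 6 with cutoff $\psi\chi_j$. Use $\min(1,y^p)\le y^\theta$ when $a_I\ge b_I$, and $\min(1,y^p)\le y^\nu$ otherwise. The contribution of scale $\ell$ is then at most a constant times
$$
\sum_I\big(\ell^{\gamma\theta}b_Ia_I^{1+\theta}+\ell^{\gamma\nu}b_I^{2+\nu}\big)\lesssim\ell^{\gamma\theta+\frac{3\theta}2-1}GM^{1+\theta}+\ell^{\gamma\nu+\frac\nu2-2}G^{2+\nu}.
$$
Here we used Hölder's inequality with $r=2/(1-\theta)$ in the first sum, and $r=2+\nu$ in the second.

The first exponent of $\ell$ equals $2\gamma/3$ if $p\ge\frac23$, and $2+p$ otherwise. The second equals $4\gamma$ if $p\ge4$, and $1$ otherwise. Both are positive, so the sum over $j$ converges. Finally, $M^{1+\theta}\le M+M^{5/3}$ and $G^{2+\nu}\le G^2+G^6$. ∎

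**Proof of Theorem 1(b), and of 1(a) for $s=0$.** The weights $\psi_\rho$ satisfy the hypothesis of Lemma 7 uniformly in $\rho$. By (2.4) and (2.7),
$$
M^2\le C_T\big(\|u_0\|^2+\|g_1\|_{L^2}^2+GM+GM^{5/3}+G^2+G^6\big).
$$
Young's inequality gives
$$
M\le C_T\big(\|u_0\|+\|g_1\|_{L^2}+G+G^3\big). \tag{3.3}
$$
The constant is locally bounded in $T\ge1$, and is independent of $T$ if $\beta\delta\le0$.

Extend the boundary data by zero beyond the given time interval, and suppose the maximal existence time is finite. Rescaling changes only $\delta$ and $\kappa$, so we may assume that this time is $2$. Then (3.3) for $1\le T<2$ contradicts the continuation criterion. So the solution is global.

Estimate (1.2) follows from (3.3) and (2.7), used on $[0,1]$ if $T<1$. Lipschitz dependence follows from (2.11). ∎

**Proof of Theorem 1(c).** Now $\beta=1$ and $\delta\le0$. Construct $w$ from the whole of $g$. By (3.3), $\|v\|_Y$ is finite on $(0,\infty)$.

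For $R\ge1$, the weights $R\phi_R$ satisfy the hypothesis of Lemma 7 uniformly. So (2.3), with $c=0$ and $\rho=R$, gives
$$
\sup_{t\ge0}\ \frac12\int_R^\infty|v(t)|^2\le\int\phi_R|v(\cdot,0)|^2+\frac CR\longrightarrow0\qquad(R\to\infty).
$$
Recall that $u=v$ for $x\ge1$. For each fixed $R$ we also have $\int_0^\infty\!\int_0^R|u|^2\,dx\,dt<\infty$, because $K(v)<\infty$ and $w\in L^2_{t,x}$. Hence $\|u(t_n)\|\to0$ along some sequence $t_n\to\infty$.

Apply (1.2) starting from time $t_n$. Since $\|1_{(t_n,\infty)}g\|_{H^{1/3}}\to0$, we conclude that $\sup_{t\ge t_n}\|u(t)\|\to0$. ∎

## 4. The cubic equation in $L^2$

Let $u$ be a regular solution of $iu_t+u_{xx}=2\sigma|u|^2u$ on $[0,T]$. Put
$$h(t)=u_x(0,t),\qquad m=\sup_{t\le T}\|u(t)\|.$$
All implicit constants in this section are absolute. The key estimate is the following.

**Proposition 8.** *There is $\varepsilon>0$ with the following property. Let $G\ge\|g\|_{H^{1/4}(0,T)}$ and $Z=\|h\|_{H^{-1/4}(0,T)}$. If $\Theta:=m+G+Z\le\varepsilon$, then $Z\lesssim m+G$.*

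We prove it in §§4.1–4.3.

### 4.1. The Weyl function

Let $\lambda$ range over $\{1,2,4,\dots\}$, and let $z=a+ic=\lambda e^{\pm i\pi/4}$. Put $r=\sigma\bar u$. The operator
$$V_zf(x)=-\int_x^\infty e^{z(x-y)}f(y)\,dy$$
maps $L^2$ to $H^1$. It satisfies $\|V_zf\|_\infty\le\lambda^{-1/2}\|f\|$ and $\|V_zf\|\le\sqrt2\lambda^{-1}\|f\|$.

For small $m$, the contraction principle in $L^\infty$ solves $b=V_z(u-rb^2)$. The solution $b=b_z\in H^1$ satisfies
$$
b_x=zb+u-rb^2, \tag{4.1}
$$
$$
\lambda^{1/2}\|b\|_\infty+\lambda\|b\|\lesssim m,\qquad\lambda^{1/2}\|b-V_zu\|_\infty+\lambda\|b-V_zu\|\lesssim m^3/\lambda. \tag{4.2}
$$
Set $Q=1-\sigma|b|^2$, which is close to $1$, and $E_z=\int_0^\infty|b|^2/Q\,dx$.

**Lemma 9.** *At each time,*
$$\sum_\lambda\lambda\,|b_z(0,t)|^2+\sum_\lambda\lambda^2|E_z-E_{\bar z}|\lesssim m^2 .$$

*Proof.* Comparing the sum with an integral and using the Laplace transform bound gives $\sum_\lambda\lambda|V_zu(0)|^2\lesssim m^2$. With (4.2), this bounds the first sum.

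Extend $u$ by zero, so that $V_zu(x)=e^{zx}V_zu(0)$ for $x<0$. By (4.2) and Plancherel,
$$
E_z=\frac1{2\pi}\int\frac{|\hat u(\xi)|^2}{|i\xi-z|^2}\,d\xi-\frac{|V_zu(0)|^2}{2a}+O(\lambda^{-3}m^4).
$$
The second bound follows, because
$$
\frac1{|i\xi-z|^2}-\frac1{|i\xi-\bar z|^2}=\frac{4c\xi}{\xi^4+\lambda^4},\qquad\sum_\lambda\frac{\lambda^3|\xi|}{\xi^4+\lambda^4}\lesssim1.\qquad∎
$$

**Lemma 10.** *For almost every $t$,*
$$
b_t=S:=i\big[z^2b-2urb+zu+u_x-(zr-r_x)b^2\big], \tag{4.3}
$$
$$
\partial_t\frac{|b|^2}Q+\partial_x\frac{2\operatorname{Im}\big(\bar b(zb+u)\big)}Q=0. \tag{4.4}
$$

*Proof.* By the implicit function theorem, $u\mapsto b$ is real $C^1$ from a small ball of $L^2$ to $H^1$. So $b$ is Lipschitz in time with values in $H^1$, and $y=b_t$ solves
$$
y_x=(z-2rb)y+u_t-r_tb^2 .
$$
The function $S\in H^1$ solves the same equation. To see this, insert (4.1), $u_t=i(u_{xx}-2u^2r)$ and $r_t=-i(r_{xx}-2r^2u)$. Both sides then equal $i$ times
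$$
\begin{aligned}
&(z^2u+zu_x+u_{xx}-2u^2r)+(z^3-4zur-2u_xr)\,b\\
&\qquad+(r_{xx}+zr_x-3z^2r+2ur^2)\,b^2+2r(zr-r_x)\,b^3 .
\end{aligned}
$$
Since $\operatorname{Re}z>0$ and $rb\in L^1$, the homogeneous equation has no nonzero bounded solution. This proves (4.3).

Put $n=|b|^2$ and $u\bar b=P_1+iP_2$ with $P_1,P_2$ real. From (4.1) and (4.3),
$$
\begin{aligned}
n_x&=2an+2QP_1,\\
\partial_xP_2&=\operatorname{Im}(u_x\bar b)+aP_2-cP_1-2\sigma P_1P_2,\\
-\tfrac12n_t&=2acn+a(1+\sigma n)P_2+cQP_1+Q\operatorname{Im}(u_x\bar b).
\end{aligned}
$$
Hence $-\frac12n_t=cn_x+Q\,\partial_xP_2+\sigma n_xP_2$. Dividing by $Q^2$ gives (4.4). ∎

### 4.2. The equation on the boundary

Extend $g$ and $h$ by zero outside $[0,T]$. Put $B(t)=b_z(0,t)$ on $[0,T]$. Extend it by $B(0)e^{\lambda^2t}$ for $t<0$ and by $B(T)e^{-\lambda^2(t-T)}$ for $t>T$. Then $B\in H^1(\mathbb R)$, and (4.3) gives, on all of $\mathbb R$,
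$$
-iB'-z^2B=zg+f,\qquad f=h+R+\Delta. \tag{4.5}
$$
Here
$$R=-2\sigma|g|^2B+\sigma(\bar h-z\bar g)B^2,$$
and $\Delta$ is the contribution of the two exponential tails.

Write $D=\lambda^2+|\tau|$, so that $|\tau-z^2|^2=\tau^2+\lambda^4\sim D^2$. Put $e_z=\lambda^{1/2}(|B(0)|+|B(T)|)$. Direct computation and Lemma 9 give
$$
|\hat\Delta|\lesssim\lambda^{3/2}e_z/D,\qquad\sum_\lambda e_z^2\lesssim m^2. \tag{4.6}
$$
In particular, $\|D^{-1/4}\hat\Delta\|_{L^2}\lesssim e_z$.

Define
$$\|B\|_*=\|B\|_{H^{3/4}}+\lambda\|B\|_{H^{1/4}}\sim\|\langle\tau\rangle^{1/4}D^{1/2}\hat B\|_{L^2}.$$
Since $\hat B=(\hat f+z\hat g)/(\tau-z^2)$, we get $\|B\|_*\lesssim\Theta+\|R\|_{H^{-1/4}}$.

To estimate $R$, recall that $H^{3/4}$ acts on $H^{\pm1/4}$ by multiplication, and that $\|B^2\|_{H^{3/4}}\lesssim\|B\|_\infty\|B\|_{H^{3/4}}$. Estimating the terms without $h$ in $L^2$, we find
$$
\|R\|_{H^{-1/4}}\lesssim\|B\|_\infty\big(\|g\|_{L^4}^2+Z\|B\|_{H^{3/4}}+\lambda\|g\|_{L^4}\|B\|_{L^4}\big)\lesssim\lambda^{-1/2}\Theta^2(\Theta+\|B\|_*).
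$$
For small $\varepsilon$, these two inequalities imply
$$
\lambda\|B\|_{L^4}\lesssim\|B\|_*\lesssim\Theta,\qquad\|R\|_{H^{-1/4}}\lesssim\lambda^{-1/2}\Theta^3. \tag{4.7}
$$

### 4.3. Proof of Proposition 8

Integrate (4.4) over $\mathbb R_+\times[0,T]$. Replacing $Q$ by $1$ in the boundary flux costs at most
$$C\int|B|^3(\lambda|B|+|g|)\,dt\lesssim\lambda^{-3}\Theta^4.$$
Extending the time integral to $\mathbb R$ costs $O(\lambda^{-2}e_z^2)$. So
$$
E_z(T)-E_z(0)=2\int_{\mathbb R}\operatorname{Im}\big(\bar B(zB+g)\big)\,dt+O(\lambda^{-3}\Theta^4+\lambda^{-2}e_z^2). \tag{4.8}
$$
By (4.5), $z\hat B+\hat g=(z\hat f+\tau\hat g)/(\tau-z^2)$. By Plancherel, the main term in (4.8) equals
$$
\frac1\pi\int\frac{c|\hat f|^2-c\tau|\hat g|^2+(\lambda^2-\tau)\operatorname{Im}(\overline{\hat g}\hat f)}{\tau^2+\lambda^4}\,d\tau .
$$

Take $c>0$ and subtract the same identity for $\bar z$. The two terms containing $|\hat f|^2$ now have the same sign. The trace $h$ cancels from the last term, because $f_z-f_{\bar z}$ involves only $R$ and $\Delta$.

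Multiply by $\lambda^2$ and sum. Using Lemma 9 and $|\hat f|^2\ge\frac12|\hat h|^2-|\hat R+\hat\Delta|^2$, we obtain
$$
\begin{aligned}
\sum_\lambda\int\frac{\lambda^3|\hat h|^2}{D^2}\lesssim{}& m^2+\Theta^4+\sum_{\lambda,\pm}\int\frac{\lambda^3\big(|\tau||\hat g|^2+|\hat R|^2+|\hat\Delta|^2\big)}{D^2}\\
&+\sum_{\lambda,\pm}\int\frac{\lambda^2|\hat g|\big(|\hat R|+|\hat\Delta|\big)}D .
\end{aligned}
$$
Since $\sum_\lambda\lambda^3D^{-2}\sim\langle\tau\rangle^{-1/2}$, the left side is comparable to $Z^2$. We estimate the terms on the right.

- The term with $|\tau||\hat g|^2$ is $O(G^2)$.
- By (4.7), the terms with $R$ are $O(\Theta^6+G\Theta^3)$.
- By (4.6), the term with $|\hat\Delta|^2$ is at most $C\sum e_z^2\lambda^6\int D^{-4}\lesssim m^2$.

For the remaining term, use Cauchy–Schwarz and $\int|\tau|^{-3/4}D^{-2}\,d\tau\sim\lambda^{-7/2}$:
$$
\int\frac{\lambda^2|\hat g||\hat\Delta|}D\lesssim e_z\Big(\int\frac{\lambda^{7/2}|\tau|^{3/4}}{D^2}|\hat g|^2\Big)^{1/2}.
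$$
As $\sum_\lambda\lambda^{7/2}D^{-2}\lesssim|\tau|^{-1/4}$, these terms sum to $O(mG)$.

Altogether $Z^2\lesssim m^2+G^2+\Theta^4$. Since $\Theta^4\le3\varepsilon^2(m^2+G^2+Z^2)$, the proposition follows for small $\varepsilon$. ∎

### 4.4. Proof of Theorem 2 for $s=0$

**Small data.** Let $u$ be regular, and put $G=\sup_{t\le T}\|g\|_{H^{1/4}(0,t)}$. The mass identity
$$\frac d{dt}\|u\|^2=2\operatorname{Im}(\bar gh)$$
gives $m^2\le\|u_0\|^2+CGZ$. Together with Proposition 8, this shows that
$$
\Theta\le\varepsilon\quad\Longrightarrow\quad\Theta\le C_0(\|u_0\|+G).
$$
Apply this on $[0,T']$ for $T'\le T$, keeping $G$ fixed. Since $h$ is bounded, $\Theta$ is continuous in $T'$, and it equals $\|u_0\|+G$ at $T'=0$. A continuity argument gives $m\le\varepsilon$ whenever $\|u_0\|+G$ is below an absolute constant. There is no restriction on $T$.

**Scaling.** The symmetry $u\mapsto\Lambda^{-1}u(x/\Lambda,t/\Lambda^2)$ multiplies $\|u_0\|$, $m$ and $\|g\|_{\dot H^{1/4}}$ by $\Lambda^{-1/2}$. It leaves $\|g\|_{L^2}$ unchanged.

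Suppose $\|g\|_{L^2(0,T)}\le\varepsilon_1$, a small absolute constant. For nonzero data, choose $\Lambda$ with $\Lambda^{-1/2}(\|u_0\|+\|g\|_{\dot H^{1/4}})=\varepsilon_1$. The small-data bound then gives
$$
\sup_{t\le T}\|u(t)\|\le C_1\big(\|u_0\|+\|g\|_{\dot H^{1/4}(0,T)}\big). \tag{4.9}
$$

**Large data.** Split $[0,T]$ into at most $1+\varepsilon_1^{-2}\|g\|_{L^2}^2$ intervals, on each of which $g$ has $L^2$ norm at most $\varepsilon_1$. Iterating (4.9) proves (1.3) for regular solutions. By Lemma 5 and the continuation criterion, data in $C_c^\infty$ have solutions on all of $[0,T]$.

Approximate arbitrary data in $\mathcal D^0$ by such data. By (1.3) and (2.11), the solutions converge in $X_T$. By (2.9) the limit is a solution, and it satisfies (1.3). Uniqueness and Lipschitz dependence follow from §2.4. ∎

## 5. Higher regularity

It remains to treat $0<s<k$, outside the excluded values, in both theorems. We use the nonlinear interpolation method of Tartar [19] and Bona and Scott [4].

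Let $\mathcal Tu_0$ denote the boundary traces of the free whole-line solution whose initial datum is a fixed Sobolev extension of $u_0$. The standard time-trace estimates ([16]; [1, Theorem 2.1] for $\delta\neq0$) say that $u_0\mapsto(u_0,\mathcal Tu_0)$ is bounded from $H^s$ to $\mathcal D^s$. Hence the map
$$\mathbf d\mapsto\big(u_0,(g,g_1)-\mathcal Tu_0\big)$$
identifies $\mathcal D^s$ with the product of $H^s(\mathbb R_+)$ and Sobolev spaces of functions on $(-\infty,T)$ that vanish for $t<0$. These spaces form interpolation scales, so $\mathcal D^s=(\mathcal D^0,\mathcal D^k)_{s/k,2}$.

For $n\ge0$ put
$$
a_n(\mathbf d)=2^{ns}\inf_{\mathbf e\in\mathcal D^k}\big(\|\mathbf d-\mathbf e\|_{\mathcal D^0}+2^{-nk}\|\mathbf e\|_{\mathcal D^k}\big),
$$
and define $a_n(f)$ in the same way for the pair $(L^2,H^k)$. These are norms, and
$$\sum_n a_n(\mathbf d)^2\sim\|\mathbf d\|_{\mathcal D^s}^2,\qquad\sum_n a_n(f)^2\sim\|f\|_{H^s}^2 .$$

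Choose $\mathbf e$ attaining the infimum up to a factor $2$. Then $\|\mathbf e\|_{\mathcal D^0}\le3\|\mathbf d\|_{\mathcal D^0}$. Compare $u$ with the global solution having data $\mathbf e$. The mass bounds, (2.11) and Lemma 5 give
$$
\sup_{t\le T}a_n(u(t))\le C(T,\|\mathbf d\|_{\mathcal D^0})\,a_n(\mathbf d). \tag{5.1}
$$
So $u$ is bounded in $H^s$.

Finally, let $(\tilde{\mathbf d},\tilde t)\to(\mathbf d,t)$ along a sequence in $\mathcal D^s\times[0,T]$. Each term of $\sum_na_n(\tilde u(\tilde t)-u(t))^2$ tends to zero by the $L^2$ theory, and the tails are uniformly small by (5.1). Thus $(\mathbf d,t)\mapsto u(t)$ is continuous into $H^s$. Since $[0,T]$ is compact, this completes the proofs of Theorems 1 and 2. ∎
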